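# A Short Proof of the Plane-like Poincaré Polyhedron Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anan′in and Grossi established a version of Poincaré's Polyhedron Theorem for polyhedra without corners in a Riemannian manifold. The polyhedron may be noncompact, and its angles may vary along the edges. We give a short proof of their theorem in full generality. One count of preimages tessellates a ball of explicit radius about every point of the polyhedron, and the balls of half that radius fit together automatically.

## 1. Introduction

**1.1.** A standard way to show that a group of isometries of a space $M$ is discrete is to exhibit a polyhedron $P$ whose translates tile $M$. If the generators pair the faces of $P$, then copies of $P$ can always be glued into an abstract space $J$ equipped with a map $\varphi:J\to M$. Poincaré's Polyhedron Theorem gives conditions under which $\varphi$ is a homeomorphism. For its classical forms and their history, see [Bea], [Mas], and [EPe].

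**1.2.** The classical forms concern totally geodesic faces in constant curvature. Anan′in and Grossi [AGr, Theorem 3.5] allow any Riemannian metric and smooth faces, provided that $P$ has no faces of codimension $>2$. They conclude that a metric neighbourhood of $P$ is tessellated. This is the discreteness criterion used to construct complex hyperbolic disc bundles in [AGG].

The only proof we know is the original one, whose first half is also followed in [AGS, Lemmas 3.10 and 3.12]. It begins by showing that the total angle is constant along an edge. Then curves in general position are tracked through four kinds of regions: small balls at points of faces, small balls at points of edges, tubes about edges, and tubes about faces. Finally, a case analysis shows that the tessellations of overlapping tubes agree.

**1.3.** We consider instead the number of preimages of a point in the copies of $P$ glued at a given $x\in P$. This number is locally constant away from the edges, and the angle condition at a single point bounds it by $1$. So a ball of explicit radius $\delta(x)$ about $x$ is tessellated. This one argument replaces the preliminary study of the total angle and the four arguments with curves.

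The case analysis disappears as well. If two of the balls $B\big(x,\delta(x)/2\big)$ meet, then all the copies of $P$ used for the smaller ball are already used for the larger one. Hence the two tessellations agree.

The setting, including the description of formal neighbours in 3.2, is taken from [AGr]. So is the observation that crossing a face exchanges one copy of $P$ for another. Counting preimages off a set of codimension $2$ is the device in Milnor's proof of the fundamental theorem of algebra [Mil, §1]. Halving the radii is borrowed from a proof of the tubular neighbourhood theorem [Lee, Chapter 6]. Testing tessellation around an edge in a transverse disc is also customary; see, for example, [DPP, Section 3]. No result of these works is assumed below.

## 2. Preliminaries

We recall the terminology of [AGr, Section 2].

Let $M$ be a connected Riemannian manifold, not necessarily complete. We write $B(x,\varepsilon)$ for an open metric ball and put $N(X,\varepsilon):=\bigcup_{x\in X}B(x,\varepsilon)$. Balls are connected because the distance is an infimum of lengths of paths.

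A *polyhedron* is a nonempty connected set $P\subset M$ that equals the closure of its interior $\mathring P$ and whose boundary is given as a union of nonempty *faces*, $\partial P=\bigcup_{s\in S}s$. A *face-pairing* consists of an involution $s\mapsto\overline s$ of $S$ and isometries $I_s$ of $M$ with $I_ss=\overline s$ and $I_{\overline s}=I_s^{-1}$. These isometries generate a group $G$, to which we give the discrete topology.

Let $J$ be the quotient of $G\times P$ by the equivalence relation generated by the *gluings*
$$(g,z)\sim(gI_{\overline s},I_sz),\qquad g\in G,\quad z\in s\in S.$$
Denote the quotient map by $\pi:(g,z)\mapsto[g,z]$. The map $\psi(g,z):=gz$ induces a continuous map $\varphi:J\to M$. It is equivariant for the action $h[g,z]:=[hg,z]$.

For $x\in P$, put
$$A_x:=\big\{g\in G\mid x\in gP,\ [g,g^{-1}x]=[1,x]\big\}.$$
Thus the class of $(1,x)$ consists of the pairs $(g,g^{-1}x)$, $g\in A_x$. The copies $gP$, $g\in A_x$, are the *formal neighbours* of $P$ at $x$. We assume that each $A_x$ is finite, as it will be in Section 3. Let
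$$N_{x,\delta}:=(A_x\times P)\cap\psi^{-1}B(x,\delta),\qquad W_{x,\delta}:=\pi N_{x,\delta}.$$

**2.1. Tessellation Condition** [AGr]**.** It consists of two requirements.

- Each $x\in P$ admits $\delta(x)>0$ such that $\pi^{-1}W_{x,\delta}=N_{x,\delta}$ and $\varphi W_{x,\delta}=B(x,\delta)$ whenever $0<\delta\le\delta(x)$.
- For some positive function $f$ on $P$ and some $\varepsilon>0$, the map $\varphi$ sends $W_{P,f}:=\bigcup_{x\in P}W_{x,f(x)}$ bijectively onto an open set $N\supset N(P,\varepsilon)$.

We call a ball $B(x,\delta)$ with $x\in P$ *tessellated* if $\pi^{-1}W_{x,\delta}=N_{x,\delta}$ and $\varphi:W_{x,\delta}\to B(x,\delta)$ is bijective.

The following standard covering argument takes the place of [AGr, Proposition 2.2]. It is not used in verifying Condition 2.1.

**2.2. Proposition.** *Let $M$ be simply-connected. Suppose that, for some $\rho>0$, every ball of radius $\rho$ that meets $P$ lies in a tessellated ball. Then $\varphi$ is a homeomorphism.*

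**Proof.** Let $B$ be a ball of radius $\rho$ and let $w\in\varphi^{-1}B$. We claim that the component of $w$ in $\varphi^{-1}B$ is open and is mapped homeomorphically onto $B$. By equivariance, we may assume that $w=[1,z]$. Then $B$ lies in a tessellated ball $B(x,\delta)$, and $w\in V:=W_{x,\delta}\cap\varphi^{-1}B$.

The set $\pi^{-1}V=(A_x\times P)\cap\psi^{-1}B$ and its complement in $\psi^{-1}B$ are both open. So $V$ is open and closed in $\varphi^{-1}B$. The inverse of the bijection $\varphi:V\to B$ is continuous, since it equals $y\mapsto[g,g^{-1}y]$ on each of the finitely many relatively closed sets $B\cap gP$, $g\in A_x$. In particular, $V$ is connected, and the claim follows.

Thus $\varphi$ is a covering. The space $J$ is connected because the sets $\pi(\{g\}\times P)$ are connected, those indexed by $g$ and $gI_{\overline s}$ intersect, and the $I_{\overline s}$ generate $G$. As $M$ is simply-connected, $\varphi$ is a homeomorphism. ∎

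## 3. The Plane-like Poincaré Polyhedron Theorem

A polyhedron $P$ is *cornerless* [AGr, Section 3] if it has the following properties.

**I.** Every face $s$ is a connected smooth hypersurface, possibly with boundary, that is closed as a subset of $M$. It carries a unit normal field $n_s$ pointing into $P$ along $s\setminus\partial s$.

**II.** The boundary $\partial s$ of a face is a disjoint union of nonempty connected sets, its *edges*. The notation $e\diamond s$, or $s\diamond e$, means that $e$ is an edge of $s$.

**III.** There are finitely many faces and edges, and every edge lies in precisely two faces.

**IV (Strong Simplicity).** Distinct faces meet only along common edges. There is $d>0$ such that the distance exceeds $d$ between any two distinct edges, between any two distinct faces with no common edge, and between any face and any edge that it does not contain.

In particular, the edges of $s$ are the components of $\partial s$. They are closed submanifolds of codimension $2$, and $I_s$ maps them onto the edges of $\overline s$. A point of $s\setminus\partial s$ lies on no other face. Near such a point, $P$ is exactly one of the two closed sides of $s$, because the point belongs to the closure of $\mathring P$ but not to $\mathring P$.

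The face-pairing *sends interior into exterior* if $I_sn_s=-n_{\overline s}$ for all $s\in S$. This says that, near each point of $s\setminus\partial s$, the copies $P$ and $I_{\overline s}P$ occupy opposite sides of $s$.

**3.1.** Let $\overline s_0$ and $s_1$ be the two faces containing an edge $e$. Put $I_0:=1$. Recursively, let $I_j:=I_{s_j}I_{j-1}$, and let $s_{j+1}$ be the face other than $\overline s_j$ that contains the edge $I_je$.

Suppose that $I_n=1$ and $s_{n+1}=s_1$ for some $n\ge1$, and take the least such $n$. Then $I_0e,\dots,I_{n-1}e$ is a *geometric cycle*, and we read its indices modulo $n$. A geometric cycle can be started at any of its terms. For $x\in e$, doing so only permutes the points $I_jx$ cyclically.

**3.2.** Suppose that every edge belongs to a geometric cycle. Then
$$A_x=\begin{cases}\{1\}&\text{if }x\in\mathring P,\\ \{1,I_{\overline s}\}&\text{if }x\in s\setminus\partial s,\\ \{I_0^{-1},\dots,I_{n-1}^{-1}\}&\text{if }x\in e.\end{cases}$$
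Indeed, no gluing applies in the first case. In the second, each of $x$ and $I_sx$ lies on a single face. In the third, $I_jx$ lies only on $\overline s_j$ and $s_{j+1}$, and the two corresponding gluings take $(I_j^{-1},I_jx)$ to the pairs with indices $j-1$ and $j+1$. Note that $A_x$ is the same for all $x\in e$.

**3.3.** Let $x\in e$, with $\overline s_0$ and $s_1$ as in 3.1. In the plane $(\mathrm T_xe)^\perp$, let $t_0$ and $t_1$ be the unit vectors tangent to $\overline s_0$ and $s_1$ that point into these faces. The *interior angle* $\alpha(x)\in[0,2\pi]$ is the angle from $t_0$ to $t_1$ measured through $P$, that is, in the orientation given by $t_0,n_{\overline s_0}$.

It can be read off the small circles
$$C_\tau(x):=\exp_x\big\{v\in(\mathrm T_xe)^\perp\mid|v|=\tau\big\},$$
which we equip with the angular measure $\mu$ of total mass $2\pi$:
$$\alpha(x)=\lim_{\tau\to0}\mu\big(C_\tau(x)\cap P\big).\tag{3.3.1}$$
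Indeed, the image under $\exp_x$ of a small disc in $(\mathrm T_xe)^\perp$ is transverse to $e$. So it meets the two faces in smooth arcs that issue from $x$ in the directions $t_0$ and $t_1$. For small $\tau$, the circle $C_\tau(x)$ therefore misses $e$ and meets $\partial P$ transversally at just two points, whose directions tend to $t_0$ and $t_1$. The set $C_\tau(x)\cap P$ is the positively oriented arc from the first point to the second.

Tangent faces are allowed. When $t_0=t_1$, the angle is $0$ if $P$ is the thin region between the faces and $2\pi$ otherwise, in agreement with (3.3.1).

The *total interior angle* of a geometric cycle at $x\in e$ is $\sum_{j=0}^{n-1}\alpha(I_jx)$.

**3.4. Theorem** (Anan′in and Grossi)**.** *Let $P$ be a cornerless polyhedron with a face-pairing such that every edge belongs to a geometric cycle. Assume the following.*

**(1)** *The face-pairing sends interior into exterior.*

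**(2)** *Each of these cycles has total interior angle $2\pi$ at some point of one of its edges.*

**(3)** *Whenever $s,s'$ are distinct intersecting faces and $\vartheta>0$, the inclusion $s'\cap N(s,\varepsilon)\subset\bigcup_{s\diamond e\diamond s'}N(e,\vartheta)$ holds for some $\varepsilon=\varepsilon(s,s',\vartheta)>0$.*

*Then Tessellation Condition 2.1 holds. If $M$ is simply-connected, then $\varphi$ is a homeomorphism, so that $P$ is a fundamental region for $G$.*

**Proof.** For $x\in P$, let $\delta(x)$ be the largest number $\le d$ with the following property: for all $g\in A_x$, every face or edge of $gP$ that meets $B\big(x,\delta(x)\big)$ contains $x$. Only finitely many closed sets are involved, so $\delta(x)>0$. By IV and 3.2, $\delta(x)=d$ if $x$ lies on an edge.

Let $0<\delta\le\delta(x)$. If $(g,z)\in N_{x,\delta}$ and $z\in s$, then $x\in gs$, whence $gI_{\overline s}\in A_x$. So the gluings preserve $N_{x,\delta}$, that is,
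$$\pi^{-1}W_{x,\delta}=N_{x,\delta}.\tag{3.4.1}$$

**First step.** *The balls $B(x,\delta)$ with $\delta\le\delta(x)$ are tessellated.*

Fix $x\in P$. Let $m(y)$ be the number of points of $\pi(A_x\times P)$ that $\varphi$ sends to $y$. By the definition of $A_x$, we have $m(x)=1$. We must show that $m=1$ on all of $B\big(x,\delta(x)\big)$.

Let $y$ be a point of this ball that lies on no edge of the copies $gP$, $g\in A_x$. By (3.4.1), the pairs in $(A_x\times P)\cap\psi^{-1}(y)$ form $m(y)$ entire equivalence classes. By 3.2, each class is of one of two kinds.

- It comes from a single copy $gP$ with $y\in g\mathring P$. Near $y$, this copy covers $M$ and is glued to nothing.
- It comes from two copies $gP$ and $gI_{\overline s}P$ with $y\in g(s\setminus\partial s)$. Near $y$, they occupy opposite sides of $gs$ by (1). They are glued there to each other along $gs$ and to nothing else.

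In both cases, the copies of the class contribute exactly $1$ to $m$ at every point near $y$. The remaining copies $gP$, $g\in A_x$, miss a neighbourhood of $y$. Hence $m$ is constant near $y$.

If $x$ is on no edge of $P$, then it is on no edge of any formal neighbour. So the above applies to every point $y$ of the connected ball $B\big(x,\delta(x)\big)$, and $m=m(x)=1$ there.

Let $x$ lie on an edge $e$. The set $A_x$, and hence the function $m$, is the same for all points of $e$. Therefore $m=1$ on $e$, and $m$ is locally constant on $N(e,d)\setminus e$. The latter set is connected, being the complement of a closed submanifold of codimension $2$ in the connected open set $N(e,d)$. So $m$ equals a constant $k$ on it, and $k\ge1$ because the set meets $\mathring P$.

By (2) and 3.1, the total angle is $2\pi$ at some $p\in e$. For small $\tau$, every point of $C_\tau(p)$ lies in at least $k$ of the copies $I_j^{-1}P$. The isometry $I_j$ maps $C_\tau(p)$ onto $C_\tau(I_jp)$ and preserves $\mu$. Thus, by (3.3.1),
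$$2\pi k\le\sum_{j=0}^{n-1}\mu\big(C_\tau(p)\cap I_j^{-1}P\big)\ \xrightarrow[\tau\to0]{}\ \sum_{j=0}^{n-1}\alpha(I_jp)=2\pi.$$
So $k=1$. This completes the step and gives the first requirement in 2.1.

**Second step.** *The second requirement in 2.1 holds with $f(x):=\delta(x)/2$.*

By the first step, $\varphi$ maps $W_{P,f}$ onto the open set $N:=\bigcup_{x\in P}B\big(x,f(x)\big)$.

Suppose that $w\in W_{x,f(x)}$ and $w'\in W_{x',f(x')}$ have the same image, where, say, $f(x')\le f(x)$. Then $x'\in B\big(x,\delta(x)\big)$, so $(1,x')\in N_{x,\delta(x)}$, and (3.4.1) gives $A_{x'}\subset A_x$. Hence both $w$ and $w'$ lie in $W_{x,\delta(x)}$, where $\varphi$ is injective. So $w=w'$.

It remains to show that $N$ contains a metric neighbourhood of $P$. Choose $0<\varepsilon\le d/4$ such that $2\varepsilon\le\varepsilon(s,s',d/4)$ for all pairs $s,s'$ in (3). We claim that
$$\text{for every }z\in\partial P\text{ there is }x\in P\text{ with }B(z,\varepsilon)\subset B\big(x,f(x)\big).\tag{3.4.2}$$
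Let $z\in s$. If $z\in B(x,d/4)$ for some $x\in\partial s$, this $x$ works because $f(x)=d/2$. Otherwise, by IV and (3), the ball $B(z,2\varepsilon)$ meets no face other than $s$, and therefore, by III, no edge. The same holds for $I_sz\in\overline s$, since $I_s\partial s=\partial\overline s$. Thus $\delta(z)\ge2\varepsilon$, and $x=z$ works.

Since balls are connected, $N(P,\varepsilon)\subset P\cup N(\partial P,\varepsilon)$, and this lies in $N$ by (3.4.2). Condition 2.1 is proved.

Finally, consider a ball of radius $\varepsilon/2$ that meets $P$. If it meets $\partial P$, it lies in a tessellated ball by (3.4.2). If not, it lies in $\mathring P$ and is itself tessellated. The last assertion now follows from Proposition 2.2. ∎

## 4. Final Remarks

**4.1.** In [AGr, Section 3], the manifold $M$ is assumed to be oriented and simply-connected. We never use orientability, and simple connectivity enters only through Proposition 2.2. Condition (3) is needed only for (3.4.2). Without it, $\varphi:W_{P,f}\to N$ is still a bijection onto an open neighbourhood of $P$.

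**4.2.** The integer $k$ in the first step is defined without Condition (2). For any $x\in e$ and small $\tau$, all but finitely many points of $C_\tau(x)$ lie on no face of a formal neighbour. Each such point belongs to exactly $k$ formal neighbours. Hence
$$\sum_{g\in A_x}\alpha(g^{-1}x)=2\pi k\qquad\text{for all }x\in e.$$
So the angles of the formal neighbours add up to a multiple of $2\pi$ that is constant along the edge. This fact precedes the original proof [AGr, 3.3], whereas here it is a by-product.

**4.3.** The injectivity argument in the second step uses only that the balls $B\big(x,\delta(x)\big)$ are tessellated. It therefore applies to polyhedra with faces of any codimension. The first step does rely on the absence of corners. In their presence, Conditions (1) and (2) no longer suffice, even for compact $P$; see [AGS, Subsection 1.2 and Example 3.16].
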